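\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The clock ambiguity and the exact locality of random Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clock ambiguity suggests that physical laws should be recovered from a randomly chosen Hamiltonian. Existing arguments that such a Hamiltonian has a local description are approximate. In this article we determine how local an \emph{exact} description can be. We prove that, with probability tending to one, a random Hamiltonian of dimension $2^n$ is unitarily equivalent to a Hamiltonian of $n$ qubits in which each term involves at most $\kappa_* n+o(n)$ qubits, where $\kappa_*\approx0.1893$. It is also unitarily equivalent to a qubit chain with interaction range $n/2+o(n)$. All $2^n$ eigenvalues are reproduced without error, and no auxiliary degrees of freedom are added. Both constants meet the lower bounds given by counting parameters, so both are optimal. Below these thresholds a matrix from the Gaussian unitary ensemble stays a fixed fraction of a level spacing away from every Hamiltonian of the required form. Above them it has a continuum of inequivalent exact descriptions.
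\end{abstract}

\maketitle

\section{Introduction}
\label{Sect:I}

When time is defined by correlations with a clock subsystem~\cite{PW}, the Hamiltonian of the rest of the universe depends on which subsystem is called the clock. Albrecht~\cite{A94} and Albrecht and Iglesias~\cite{AI} showed that any Hamiltonian can be obtained in this way. (The scope of this ``clock ambiguity'' is discussed further in~\cite{MV,Stoica}.) One is then led to ask how much locality can be found in a Hamiltonian drawn at random. The main result of~\cite{AI} is that the density of states of a large random matrix can be matched to that of a free field theory, through first order in a Taylor expansion about one energy. That comparison covers a narrow energy window and does not address individual levels.

Later work has treated the whole spectrum. Cotler, Penington and Ranard~\cite{CPR} showed that a generic Hamiltonian has no exact description by $k$-body interactions when there are fewer couplings than eigenvalues. Loizeau, Morone and Sels~\cite{LMS} gave numerical evidence that two-body Hamiltonians can nevertheless approximate random spectra very well. Approximate decompositions into weakly coupled subsystems were studied in~\cite{LS}. Recently Cao \emph{et al.}~\cite{Cao} rewrote an arbitrary Hamiltonian as a free lattice theory plus an interaction, with no bound on the number of qubits that the interaction couples. These works leave open the point at which an exact description becomes possible. We know of no earlier proof that it is possible even when each term may involve $99\%$ of the qubits.

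In this article we locate that point to leading order, both for $k$-body interactions and for chains. The result is stated in Section~\ref{Sect:T}. Section~\ref{Sect:U} assembles the tools, and in Section~\ref{Sect:F} we use them to build the required Hamiltonian, working from coarse energy scales to fine ones. Four supporting derivations are given in the appendices.

\section{The locality threshold}
\label{Sect:T}

\subsection{Statement of the threshold}
\label{Sect:T:S}

Let $H$ act on a space of dimension $N=2^n$, with eigenvalues $E_0\le\dots\le E_{N-1}$. Choosing a division of this space into $n$ qubits amounts to conjugating $H$ by a unitary. A Hamiltonian is \emph{$k$-local} if it is a sum of terms that each act on at most $k$ qubits. It is a \emph{chain of range $R$} if the qubits lie on a line and each term acts within $R$ consecutive qubits. Logarithms are to base two. We define $\kappa_*\approx0.1893$ as the root in $(0,3/4)$ of
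\begin{equation}
f(\kappa)\equiv-\kappa\log\kappa-(1-\kappa)\log(1-\kappa)+\kappa\log3=1 .
\label{kappa}
\end{equation}

We need only a weak property of the spectrum. Fix $0\le\alpha<1/2$ and put $L=2^{\sqrt n}$. We call the spectrum \emph{regular} if
\begin{equation}
\frac1L\,\frac{j-i}{N}\left(\frac jN\right)^{-\alpha}
\le E_j-E_i\le
L\,\frac{j-i}{N}\left(\frac jN\right)^{-\alpha}
\label{regular}
\end{equation}
whenever $0\le i<j<N/2$ and $j-i\ge L$, and if the same holds for the reflected spectrum $-E_{N-1-j}$. No smoothness is assumed, and nearby levels may even be degenerate. Our main result is the following.

\begin{quote}
\emph{There are constants $c$ and $n_0$, depending only on $\alpha$, such that for $n\ge n_0$ every Hamiltonian with a regular spectrum is unitarily equivalent to a $k$-local Hamiltonian, and also to a chain of range $R$, where}
\begin{equation}
k\le\kappa_*n+c\,n^{3/4}\log n,
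\qquad
R\le\frac n2+c\,n^{3/4}\log n .
\label{main}
\end{equation}
\end{quote}

We show in Appendix~\ref{App:R} that Wigner matrices have regular spectra with $\alpha=1/3$, with probability tending to one. This includes the Gaussian unitary and orthogonal ensembles (GUE and GOE). The same holds with $\alpha=0$ for the generator of a Haar random unitary time step.

Equation~\ref{main} has a converse, derived in Appendix~\ref{App:L}. Normalize the GUE so that its semicircle fills $[-2,2]$, and write $\|A\|_{\rm rms}^2=\tr(A^\dagger A)/N$.

\begin{quote}
\emph{Let $k\le\kappa_*n-\log n$ and $R\le n/2-2\log n$, with $n$ large. A GUE or GOE matrix $H$ is almost surely not unitarily equivalent to any $k$-local Hamiltonian or any chain of range $R$. For the GUE, with probability at least $1-2^{-N}$,}
\begin{equation}
\|UHU^\dagger-H'\|_{\rm rms}>\frac1{20N}
\label{converse}
\end{equation}
\emph{for every unitary $U$ and every $H'$ of the specified form.}
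\end{quote}

For these two ensembles, therefore, the smallest attainable values of $k$ and $R$ obey
\begin{equation}
k_{\min}/n\to\kappa_*,\qquad R_{\min}/n\to 1/2
\label{limits}
\end{equation}
in probability.

\subsection{Discussion}
\label{Sect:T:D}

The almost sure part of the converse is the counting argument of~\cite{CPR}, and Eqn.~\ref{converse} makes it quantitative. The substance of this article is Eqn.~\ref{main}, which does not follow from counting. For example, a rank one projector has a nonzero term on all $n$ qubits in a product basis, and nothing in a parameter count says that another basis will remove such terms. Even if the map from couplings to eigenvalues has full rank somewhere, one learns only that its image contains some small open set. We must show that the image contains almost all of the probability.

Noncommuting terms are important here. If only products of Pauli $Z$ operators are used, there are fewer than $N$ couplings for every $k<n$, so an exact description requires $k=n$.

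The constant $\kappa_*$ is familiar from the hashing bound for quantum codes~\cite{BDSW} and from counting the reduced states needed to specify a pure state~\cite{LW}. It marks the weight at which the number of Pauli strings reaches $2^n$. Perturbative gadgets~\cite{KKR} also reduce locality, but they add qubits and approximate the target in a low energy subspace. We allow neither freedom.

\section{Useful tools for placing energy levels}
\label{Sect:U}

\subsection{Overview}
\label{Sect:U:O}

We label each level by the binary digits of its index and assign one qubit to each digit. On a small block of qubits there is a basis in which operators of low weight can have any prescribed diagonal. To first order, such operators can therefore move all levels independently. They also have off-diagonal elements, which must be kept small compared with the energy differences they bridge. We arrange this by making a small fraction of the digits into conserved quantities, which opens gaps on every scale within each conserved sector.

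From now on $n$ is large, and constants in $O(\cdot)$ depend at most on $\alpha$. The Euclidean norm of a vector is $|v|_2$. We identify a vector of real numbers with the corresponding diagonal matrix when convenient.

\subsection{Light operators on a block}
\label{Sect:U:L}

A \emph{block} consists of $b=\lceil\sqrt n\,\rceil$ qubits and has dimension $B=2^b$. We treat the two parts of Eqn.~\ref{main} together by giving the word \emph{light} two meanings. In the $k$-local case, a Hermitian operator on a block is light if it is a combination of Pauli strings of weight at most $\kappa_*b+O(\log b)$. In the chain case, it is light if it acts only on a fixed set of $b/2+O(\log b)$ \emph{exposed} qubits of the block. An operator on several blocks is light if it is a real combination of tensor products of light operators.

In Appendix~\ref{App:B} we construct, in either case, an orthonormal basis $\ket a$ of the block and light operators $R_a$, with $0\le a<B$, such that
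\begin{equation}
\bra{a'}R_a\ket{a'}=\delta_{aa'},
\qquad
\Big|\sum_a x_aR_a\ket{a'}\Big|_2\le K|x|_2
\label{block}
\end{equation}
for all $a'$ and all $x\in\mathbb C^B$. Here $1\le K=O(b)$. All blocks will be written in this basis.

For a string $w=(w_1,\dots,w_q)$ of block labels, put $R_w=R_{w_1}\otimes\dots\otimes R_{w_q}$. Fix one string $\bar w$, and let $W_i$ be the set of strings that agree with $\bar w$ in their first $i$ labels. For vectors $v_w$ in any Hilbert space,
\begin{equation}
\sum_{w'\in W_i}\Big|\sum_w\bra{w'}R_w\ket{\bar w}\,v_w\Big|^2
\le K^{2q}\sum_{w\in W_i}|v_w|^2 .
\label{bessel}
\end{equation}
Indeed, the first part of Eqn.~\ref{block} makes the coefficient vanish unless $w\in W_i$. The remaining coefficient matrix is a tensor product of $q-i$ matrices, each of operator norm at most $K$.

\subsection{Guard digits and sectors}
\label{Sect:U:G}

We fix the parameters
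\begin{equation}
\begin{gathered}
q=\lceil n^{1/4}\rceil,\qquad
\Lambda=2BLn^2(nK)^{n/b},\qquad
g=\lceil14\log\Lambda\rceil,\\
\Delta=g+q(b+1),\qquad
T=\lfloor n/\Delta\rfloor-1,\qquad
\rho=2^{-\Delta},\qquad
\theta=\rho^{-\alpha/q}.
\end{gathered}
\label{params}
\end{equation}
Thus $g=O(\sqrt n\log n)$, $\Delta\sim n^{3/4}$ and $T\sim n^{1/4}$. Since $\Delta/q=b+o(b)$ and $\alpha<1/2$,
\begin{equation}
1\le\theta^2\le B/2 .
\label{theta}
\end{equation}

Write the level index $j$ with $n$ binary digits, most significant first. Divide the first $T\Delta$ digits into $T$ \emph{periods}. Each period starts with $g$ \emph{guard} digits and continues with $q$ repetitions of one guard digit followed by a block of $b$ digits. The digits after the last period are also guards, and there are between $\Delta$ and $2\Delta$ of them. In total there are $O(n^{3/4}\log n)$ guards. If $d(l)$ is the position of the last digit of the $l$th block, with $d(0)=0$, then
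\begin{equation}
l\Delta/q\le d(l)\le l\Delta/q+g .
\label{depth}
\end{equation}

A \emph{sector} is the set of indices with given values of all the guards. For each sector $\gamma$ we will construct a Hamiltonian $H^\gamma$ on the blocks whose eigenvalues are the $E_j$ with $j\in\gamma$. Then
\begin{equation}
H'=\sum_\gamma\ket\gamma\bra\gamma\otimes H^\gamma
\label{total}
\end{equation}
has the spectrum of $H$, where the projectors act on the guard qubits.

Fix a sector. The first digit is a guard, so the sector lies in one half of the spectrum. We take this to be the lower half, since the upper half reduces to it by complementing all digits and reversing the sign of the energy. We write $E(u)=E_{Nu}$ for $u=j/N$. Distinct indices in a sector differ by at least $2^\Delta\ge L$, so Eqn.~\ref{regular} applies to every pair of them.

\subsection{The hierarchy of energy scales}
\label{Sect:U:H}

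At \emph{stage} $t$, with $0\le t\le T$, we use only the first $\ell=tq$ blocks. Let $Z_t$ be the set of their label strings. For $z\in Z_t$, let $u_z$ be the value of $j/N$ in our sector for which these blocks read $z$ and all later blocks are zero. The target at this stage is the diagonal matrix
\begin{equation}
D_t=\sum_{z\in Z_t}E(u_z)\ket z\bra z .
\end{equation}

A \emph{cell} $C\subset Z_t$ of level $l$, with $0\le l\le\ell$, consists of all strings with given first $l$ labels. A single string is a cell of level $\ell$. Let $e(C)$ be the largest $e\le l$ for which the first $d(e)$ digits, guards included, all vanish on $C$. This number measures how close the cell is to the edge of the spectrum. Define
\begin{equation}
\sigma_C=\rho^t\theta^{e(C)},\qquad \tau_C=\sigma_C\sqrt{|C|}.
\label{sigma}
\end{equation}
These scales have three properties:
\begin{gather}
\sigma_C\ge\sigma_{C'}\quad\text{if }C\subset C',
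\label{mono}\\
\sum_{z\in C}\sigma_z^2\le2\tau_C^2,
\label{rms}\\
|E(u_z)-E(u_{z'})|\ge\frac{|C|\sigma_C}{2BL}\quad
\text{if $z\ne z'$ and $C$ is the smallest cell containing both.}
\label{gap}
\end{gather}

The first is immediate. For the second, at most a fraction $B^{-i}$ of the strings in $C$ have $e(z)=e(C)+i$, and $\sum_i(\theta^2/B)^i\le2$. For the third, let $C$ have level $l$. The two strings differ in block $l+1$, and the digit after that block is a guard which they share. Hence $|u_z-u_{z'}|\ge2^{-d(l+1)-1}$. Both positions are at most $2^{-d(e(C))}\le\rho^{e(C)/q}$, so Eqn.~\ref{regular} bounds the energy difference below by $2^{-d(l+1)-1}\theta^{e(C)}/L$. Finally $|C|\le B\,2^{t\Delta-d(l+1)}$, which gives Eqn.~\ref{gap}.

Let $\Pi_C$ project onto the span of the labels in $C$. For a real vector $x$ of level shifts, a state vector $v$ and a matrix $A$, we define
\begin{equation}
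[x]=\max_z\frac{|x_z|}{\sigma_z},\qquad
|v|_z^2=\sum_{C\ni z}\frac{|\Pi_Cv|_2^2}{\tau_C^2},\qquad
\|A\|=\max_z\max\Big\{\big|A\ket z\big|_z,\ \big|A^\dagger\ket z\big|_z\Big\}.
\label{norms}
\end{equation}
Each $|\cdot|_z$ is a Hilbert space norm, and $|\langle z|v\rangle|\le\sigma_z|v|_z$. In words, $\|A\|$ compares the root mean square entry of each row and column, within each surrounding cell, with $\sigma_C$.

We also use the multiplier norm $\|X\|_{\rm m}$. This is the least number $\mu$ such that
\begin{equation}
|Xv|_z,\ |X^\dagger v|_z\le\mu|v|_z
\qquad\text{and}\qquad
\|XA\|,\ \|AX\|\le\mu\|A\|
\label{mult}
\end{equation}
for all $z$, $v$ and $A$. It is submultiplicative and unchanged by taking adjoints. We add a subscript $t$ to a norm when the stage needs to be shown.

\subsection{Moving the levels exactly}
\label{Sect:U:M}

In these norms, first order control of the levels can be made exact. The following statement is proved in Appendix~\ref{App:P}.

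\begin{quote}
\emph{Let $\Psi$ be a linear map from $\mathbb R^{Z_t}$ to Hermitian matrices, with $\diag\Psi(x)=x$ and $\|\Psi(x)\|\le\Lambda[x]$. For every real $p$ with $[p]\le\Lambda^{-6}$ there are a real vector $x(p)$ and a unitary $U(p)$ such that}
\begin{equation}
U(p)^\dagger\big(D_t+\Psi(x(p))\big)U(p)=D_t+p .
\label{move}
\end{equation}
\emph{Moreover $U(0)=1$ and}
\begin{equation}
\|U(p)-U(p')\|_{\rm m}\le\Lambda^4[p-p'] .
\label{lip}
\end{equation}
\end{quote}

\section{Building a local Hamiltonian with a given spectrum}
\label{Sect:F}

\subsection{Overview}
\label{Sect:F:O}

We proceed by induction on the stage. At stage $t$ we will have a Hamiltonian $H_t$ and a unitary $V_t$ on the first $tq$ blocks, with
\begin{equation}
V_t^\dagger H_tV_t=D_t .
\label{ind1}
\end{equation}
We will also have a linear map $S_t$ from $\mathbb R^{Z_t}$ to light operators, such that $\Psi_t(x)\equiv V_t^\dagger S_t(x)V_t$ obeys
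\begin{equation}
\diag\Psi_t(x)=x,\qquad
\|\Psi_t(x)\|_t\le K_t[x]_t,\qquad K_t=(nK^q)^t .
\label{ind2}
\end{equation}
Since $Tq\le n/b$, we always have $K_t\le\Lambda$. At $t=0$ the space is one dimensional, and we take $H_0=D_0$, $V_0=1$ and $S_0(x)=x$.

Each step adds a term that is light on the earlier periods and unrestricted on the new one. Only the newest period is ever treated in this expensive way within a single term, which is why the final Hamiltonian is local.

\subsection{Adding a period}
\label{Sect:F:A}

Suppose stage $t<T$ is complete. Write the elements of $Z_{t+1}$ as $(z,w)$, where $w$ lists the $q$ new block labels. Then
\begin{equation}
u_{(z,w)}=u_z+2^{-g}\rho^t\xi_w,\qquad
\xi_w=\sum_{i=1}^qw_i\,2^{-i(b+1)}\in[0,1).
\end{equation}
For each $w$ we must shift the levels of $H_t$ by
\begin{equation}
p^w_z=E(u_{(z,w)})-E(u_z).
\end{equation}
The run of $g$ guards makes these shifts small. More precisely,
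\begin{equation}
[p^w-p^{w'}]_t\le L\theta\,2^{-(1-\alpha)g}\,|\xi_w-\xi_{w'}|^{1-\alpha}
\le\Lambda^{-6}|\xi_w-\xi_{w'}|^{1/2}.
\label{holder}
\end{equation}

To see this, take $w\ne w'$ and put $\delta=2^{-g}\rho^t|\xi_w-\xi_{w'}|$. Equation~\ref{regular} gives
\begin{equation}
|p_z^w-p_z^{w'}|\le L\,\delta\,\max(\delta,u_z)^{-\alpha}.
\end{equation}
If $e(z)=tq$, then $\sigma_z=\rho^{t(1-\alpha)}$ and we bound the right side by $L\delta^{1-\alpha}$. Otherwise $u_z\ge2^{-d(e(z)+1)}$, and Eqn.~\ref{depth} gives $u_z^{-\alpha}\le2^{\alpha g}\theta^{e(z)+1}$. Both cases yield the first inequality in Eqn.~\ref{holder}. The second follows from $L\theta\le\Lambda$ and $2^{-g/2}\le\Lambda^{-7}$.

Since $p^0=0$, we have $[p^w]_t\le\Lambda^{-6}$. We may therefore apply Section~\ref{Sect:U:M} with $\Psi=\Psi_t$. Put $U_w=U(p^w)$ and
\begin{equation}
H_{t+1}=H_t\otimes1+\sum_wS_t\big(x(p^w)\big)\otimes\ket w\bra w,
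\qquad
V_{t+1}=\sum_wV_tU_w\otimes\ket w\bra w .
\label{step}
\end{equation}
Equation~\ref{move} shows that Eqn.~\ref{ind1} holds at stage $t+1$.

If $w$ and $w'$ share their first $i$ labels, then $|\xi_w-\xi_{w'}|\le B^{-i}$. Equations~\ref{lip} and~\ref{holder} then give
\begin{equation}
\|U_w-1\|_{\rm m}\le\Lambda^{-2},\qquad
\|U_w-U_{w'}\|_{\rm m}\le\Lambda^{-2}B^{-i/2}.
\label{Uclose}
\end{equation}

\subsection{Keeping control of the levels}
\label{Sect:F:K}

It remains to construct $S_{t+1}$. By Eqns.~\ref{ind2} and~\ref{Uclose}, the real linear map $x\mapsto\diag(U_w^\dagger\Psi_t(x)U_w)$ differs from the identity by $O(\Lambda^{-1})$ in the norm $[\,\cdot\,]_t$. It therefore has an inverse $J_w$ of norm at most $2$. For $x\in\mathbb R^{Z_{t+1}}$, let $x_w\in\mathbb R^{Z_t}$ have components $x_{(z,w)}$, and define
\begin{equation}
S_{t+1}(x)=\sum_wS_t(J_wx_w)\otimes R_w .
\end{equation}
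This operator is light. With $A_w=\Psi_t(J_wx_w)$, the $(w',\bar w)$ block of $\Psi_{t+1}(x)$ is
\begin{equation}
\sum_w\bra{w'}R_w\ket{\bar w}\,U_{w'}^\dagger A_wU_{\bar w}.
\label{entries}
\end{equation}
When $w'=\bar w$ only $w=\bar w$ contributes, so $\diag\Psi_{t+1}(x)=x$ by the choice of $J_w$.

To bound the norm, assume $[x]_{t+1}\le1$. The matrix $\Psi_{t+1}(x)$ is Hermitian, so it is enough to bound an arbitrary column $(z,\bar w)$. Define
\begin{equation}
v_w=U_{\bar w}^\dagger A_wU_{\bar w}\ket z,\qquad
y_{w'}=\sum_w\bra{w'}R_w\ket{\bar w}\,v_w,\qquad
\phi_{w'}=U_{w'}^\dagger U_{\bar w}\,y_{w'} .
\end{equation}
By Eqn.~\ref{entries}, the column is $\sum_{w'}\phi_{w'}\otimes\ket{w'}$. Below, $\sigma_z$ and $|\cdot|_z$ refer to stage $t$, and the sets $W_i$ are those of Eqn.~\ref{bessel}.

If $w$ begins with exactly $\nu$ zero labels, then $e(z',w)\le e(z')+\nu$ for every $z'$, so $[x_w]_t\le\rho\,\theta^\nu$. Summing as in Eqn.~\ref{rms}, and using $|v_w|_z=O(K_t[x_w]_t)$ in Eqn.~\ref{bessel}, we obtain
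\begin{equation}
\sum_{w\in W_i}[x_w]_t^2\le2\rho^2\theta^{2i}|W_i|,
\qquad
\sum_{w'\in W_i}|y_{w'}|_z^2=O\big(K^{2q}K_t^2\rho^2\theta^{2i}|W_i|\big).
\label{sums}
\end{equation}

The cells containing $(z,\bar w)$ are of two kinds. The coarse cells are $C\times W_0$, where $C\ni z$ is a cell of stage $t$. For these $\tau_{C\times W_0}=\rho|W_0|^{1/2}\tau_C$. Their total contribution to the squared norm of the column is
\begin{equation}
\frac1{\rho^2|W_0|}\sum_{w'}|\phi_{w'}|_z^2=O(K^{2q}K_t^2),
\label{coarse}
\end{equation}
by Eqn.~\ref{Uclose} and the case $i=0$ of Eqn.~\ref{sums}.

The fine cells are $C_i=\{z\}\times W_i$ with $1\le i\le q$. For these $\tau_{C_i}\ge\rho\,\sigma_z|W_i|^{1/2}$. For $w,w'\in W_i$, Eqn.~\ref{Uclose} and the identity $\diag(U_w^\dagger A_wU_w)=x_w$ give
\begin{align}
\langle z|v_w\rangle&=x_{(z,w)}+O\big(\Lambda^{-2}B^{-i/2}K_t[x_w]_t\,\sigma_z\big),\\
\langle z|\phi_{w'}\rangle&=\langle z|y_{w'}\rangle+O\big(\Lambda^{-2}B^{-i/2}|y_{w'}|_z\,\sigma_z\big).
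\end{align}
We apply Eqn.~\ref{bessel} to the numbers $\langle z|v_w\rangle$. The leading term is bounded by Eqn.~\ref{rms} at stage $t+1$, and both error terms by Eqn.~\ref{sums}. The result is
\begin{equation}
\Big(\sum_{w'\in W_i}|\langle z|\phi_{w'}\rangle|^2\Big)^{1/2}
\le K^q\Big[\sqrt2+O\big(\Lambda^{-2}K_tB^{-i/2}\theta^i\big)\Big]\tau_{C_i}
=O(K^q\tau_{C_i}).
\label{fine}
\end{equation}
This is the step that handles the edges of the semicircle. The growth $\theta^i$ of the level spacing near an edge is offset by the factor $B^{-i/2}$, which expresses the continuity of the eigenvectors in $w$.

Combining Eqns.~\ref{coarse} and~\ref{fine},
\begin{equation}
\|\Psi_{t+1}(x)\|_{t+1}=O\Big(K^q\sqrt{K_t^2+q}\Big)\le nK^qK_t=K_{t+1}.
\end{equation}
This completes the induction.

\subsection{The size of the interactions}
\label{Sect:F:S}

The diagonal of $D_T$ contains all the levels of the sector, so we take $H^\gamma=H_T$. By Eqns.~\ref{total} and~\ref{step}, $H'$ is a sum of terms of the following form. For some $1\le t\le T$, the term is unrestricted on the guards and on period $t$, light on the earlier periods, and trivial on the later ones.

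In the $k$-local case, every Pauli string in such a term has weight at most
\begin{equation}
O(n^{3/4}\log n)+qb+Tq\big(\kappa_*b+O(\log b)\big)\le\kappa_*n+O(n^{3/4}\log n).
\end{equation}

In the chain case, let $\mathcal A_t$ be the exposed qubits of period $t$, let $\mathcal B_t$ be its other block qubits, and let $\mathcal G$ be the set of all guards. Arrange these groups on a line in the order
\begin{equation}
\mathcal A_T,\dots,\mathcal A_2,\mathcal A_1,\ \mathcal G,\ \mathcal B_T,\dots,\mathcal B_2,\mathcal B_1 .
\end{equation}
A term belonging to period $t$ acts within the stretch from $\mathcal A_t$ to $\mathcal B_t$. That stretch contains the guards and $t+(T-t+1)=T+1$ other groups. Its length is at most
\begin{equation}
O(n^{3/4}\log n)+(T+1)q\big(b/2+O(\log b)\big)\le n/2+O(n^{3/4}\log n).
\end{equation}

Since $H'$ and $H$ have the same eigenvalues with the same multiplicities, they are unitarily equivalent. This proves Eqn.~\ref{main}.

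\subsection{Discussion}
\label{Sect:F:D}

The description we have found is far from unique. Take $k$ or $R$ at the upper limit in Eqn.~\ref{main}, and let $M$ be the dimension of the corresponding space of Hamiltonians, so that $M/N\to\infty$. Suppose the spectrum is nondegenerate, as it is almost surely for the GUE and GOE. By Eqn.~\ref{ind2}, the allowed perturbations $\ket\gamma\bra\gamma\otimes S_T(x)$ produce arbitrary first order shifts of all $N$ levels. The implicit function theorem then shows that the allowed Hamiltonians near $H'$ with the same spectrum form a manifold of dimension $M-N$.

Rotations of single qubits account for at most $3n$ of these dimensions, and permutations and transposition are discrete. There is thus a continuum of inequivalent exact descriptions. This contrasts with small $k$, where~\cite{CPR} gave evidence that a local description is generically unique when it exists. At the weakest level of locality that a random Hamiltonian requires, the demand for locality does not single out a set of subsystems.

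\section{Summary and Conclusions}
\label{Sect:C}

We have determined, to leading order, how local a random Hamiltonian can be made by a choice of qubits. The answer is $\kappa_*n$ qubits per term in general, and range $n/2$ on a chain. The comparison of smooth densities of states in a window~\cite{AI} is replaced here by equality of all eigenvalues, so the two descriptions agree for every state and for all times. The obstruction found by counting parameters~\cite{CPR} turns out to be the only one at this order.

The locality obtained is much weaker than that of a field theory, and Eqn.~\ref{limits} shows that this cannot be avoided. In a framework based on the clock ambiguity, any locality beyond these thresholds must be approximate, or hold on only part of the spectrum, or come from an atypical Hamiltonian. Our results are asymptotic and do not address the small systems accessible to numerical work. They also do not decide whether two-body Hamiltonians reach exponentially small error, as proposed in~\cite{LMS}. For the GUE, Eqn.~\ref{converse} shows that this error cannot fall below a fixed fraction of the level spacing.

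\appendix

\section{Regularity of random spectra}
\label{App:R}

Let $H$ be real symmetric or complex Hermitian, with centered entries that are independent up to symmetry. Assume that the variances are comparable to $1/N$ and sum to one in each row, and that the standardized entries have uniformly subexponential tails. This covers the GUE and, after a rescaling by $1+O(1/N)$, the GOE. Let $\bar E_j$ be the point at which the semicircle distribution function equals $(j+1)/N$. The rigidity theorem of Erd\H os, Yau and Yin (Theorem 2.2 of~\cite{EYY}) states that, with probability tending to one,
\begin{equation}
|E_j-\bar E_j|\le s\,N^{-2/3}\min(j+1,N-j)^{-1/3}
\quad\text{for all }j,
\qquad s=(\ln N)^{O(\ln\ln N)} .
\end{equation}

The semicircle quantile function has derivative comparable to $u^{-1/3}$ on $(0,1/2]$. For $i<j<N/2$, it follows that $\bar E_j-\bar E_i$ is comparable to $N^{-2/3}(j-i)j^{-1/3}$. Using $j/(i+1)\le j-i$, we find
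\begin{equation}
\frac{E_j-E_i}{\bar E_j-\bar E_i}=1+O\big(s\,(j-i)^{-2/3}\big).
\end{equation}
The error tends to zero for $j-i\ge L$, because $s=2^{O(\log^2n)}$. The upper half is treated in the same way. This gives Eqn.~\ref{regular} with $\alpha=1/3$.

Now let the $E_j\in[0,2\pi)$ be the eigenphases of a Haar random unitary. They form a determinantal process with a projection kernel~\cite{Mehta}, so the number in any arc is a sum of independent Bernoulli variables~\cite{HKPV}. Divide $[0,2\pi)$ into $\lfloor N/\sqrt L\rfloor$ equal arcs. By the Chernoff and union bounds, every arc contains between $\sqrt L/2$ and $2\sqrt L$ phases with probability tending to one. Then $E_j-E_i$ is comparable to $(j-i)/N$ for $j-i\ge L$. This gives Eqn.~\ref{regular} with $\alpha=0$.

\section{Derivation of the block operators}
\label{App:B}

\subsection{Covering the syndromes}

Up to a phase, a Pauli string on the block is $X^uZ^v$ with $u,v\in\mathbb F_2^b$. We always choose the phase to make it Hermitian. A symmetric binary matrix $\Gamma$ defines independent commuting strings $Q_i\propto X_i\prod_jZ_j^{\Gamma_{ij}}$, for $1\le i\le b$. The \emph{syndrome} of $X^uZ^v$ is $s=\Gamma u+v$. Its $i$th component records whether the string anticommutes with $Q_i$. We first choose $\Gamma$ so that every syndrome is carried by many light strings.

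Set aside $r'$ spare qubits, with $b'=b-r'$ even and $c_1b\le m\equiv2^{r'}\le4c_1b$. Here $c_1$ is a large constant fixed below. Let $\Gamma$ vanish in the spare rows and columns. The spare part of $v$ then sets the spare part of the syndrome, while the spare part of $u$ has no effect. We allow light strings to act freely on the spare qubits. If every syndrome on the other $b'$ qubits is attained once, every full syndrome is attained by $m$ distinct light strings.

In the chain case, divide the $b'$ qubits into two halves and take $\Gamma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in block form. A string $(u,v)$ on the first half has syndrome $(v,u)$, so all syndromes occur. The exposed qubits are the first half and the spare qubits.

In the $k$-local case, write $b'=b_0+r$ with $r=\lceil\log b\rceil$. Let $k_0$ be the least integer for which the number $M_0$ of strings of weight at most $k_0$ on $b_0$ qubits is at least $2^{b_0}$. The standard bound $\binom{b_0}{k}3^k\ge2^{b_0f(k/b_0)}/(b_0+1)$ gives $k_0\le\kappa_*b+O(\log b)$.

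Choose a symmetric $b_0\times b_0$ matrix $\Gamma_0$ uniformly at random. For $u\neq0$ the vector $\Gamma_0u$ is uniform, so two distinct strings share a syndrome with probability at most $2^{-b_0}$. If $n_s$ of our strings have syndrome $s$, some choice of $\Gamma_0$ therefore has
\begin{equation}
\sum_sn_s^2\le M_0+M_0^2\,2^{-b_0}\le2M_0^2\,2^{-b_0}.
\end{equation}
By the Cauchy--Schwarz inequality, at least half of the syndromes occur.

We reach the others by a standard doubling argument for covering codes~\cite{Cohen}. If a set $F\subset\mathbb F_2^{b_0}$ misses a fraction $\epsilon$ of the space, then $F\cup(F+h)$ misses a fraction $\epsilon^2$ on average over $h$. We can thus choose $h_1,\dots,h_r$ successively so that the missed fraction is at most $2^{-2^r}<2^{-b_0}$, and hence zero. Use these vectors as the columns of $\Gamma$ that link the $r$ further qubits to the first $b_0$, and complete $\Gamma$ symmetrically. The $X$ factors on these $r$ qubits supply the translations, and their $Z$ factors set their own syndrome bits. Every syndrome is now carried by $m$ strings of weight at most $k_0+r+r'\le\kappa_*b+O(\log b)$.

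\subsection{Choosing the basis}

Let $\mathcal P$ consist of the identity and $m$ light strings for each nonzero syndrome. Let $f_y$, for $y\in\mathbb F_2^b$, be an orthonormal basis with $Q_if_y=(-1)^{y_i}f_y$. Put
\begin{equation}
\psi=B^{-1/2}\sum_y\omega_yf_y,\qquad \chi_P=\bra\psi P\ket\psi ,
\end{equation}
where the $\omega_y$ are independent and uniform in $\{\pm1,\pm i\}$. We need two properties of $\psi$.

First, each nonzero syndrome $s$ should have a string with $|\chi_P|\ge1/(2\sqrt B)$. A string with this syndrome acts as $Pf_y=\epsilon_P(y)f_{y+s}$, with $|\epsilon_P(y)|=1$ and $\epsilon_P(y+s)=\overline{\epsilon_P(y)}$. Summing over one representative of each pair $\{y,y+s\}$,
\begin{equation}
\chi_P=\frac2B\,{\sum_y}'\operatorname{Re}\big(\bar\omega_{y+s}\omega_y\,\epsilon_P(y)\big).
\end{equation}
Since $\tr(PP')=B\delta_{PP'}$, the $m$ vectors $\sqrt{2/B}\,\bar\epsilon_P$ are orthonormal in $\mathbb C^{B/2}\cong\mathbb R^B$. The vector $\zeta=(\sqrt2\,\bar\omega_{y+s}\omega_y)$ consists of $B$ independent random signs, once the axes of each complex plane are turned by $45^\circ$. The numbers $\sqrt B\chi_P$ are therefore the components of $A\zeta$, for a real $m\times B$ matrix $A$ with orthonormal rows.

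For such a matrix, Theorem 2.1 of~\cite{RV} gives $\Pr\big(\big||A\zeta|_2-\sqrt m\big|>\lambda\big)\le2e^{-c_2\lambda^2}$, with an absolute constant $c_2>0$. Take $\lambda=\sqrt m/2$, and choose $c_1$ so that this probability is at most $1/(4B)$. With probability at least $3/4$, every nonzero $s$ then has a string $P_s\in\mathcal P$ with $|\chi_{P_s}|\ge1/(2\sqrt B)$. We set $P_0=1$.

Second, the matrix $\mathcal T$ whose columns are $P\psi$, for $P\in\mathcal P$, should have small operator norm. Write $\mathcal T=\sum_y\omega_y\mathcal T_y$, where $\mathcal T_y$ has columns $B^{-1/2}Pf_y$. Then
\begin{equation}
\sum_y\mathcal T_y\mathcal T_y^\dagger=\frac{|\mathcal P|}{B}\,1\le m\,1,
\qquad
\sum_y\mathcal T_y^\dagger\mathcal T_y=1 .
\end{equation}
Multiplying the $\omega_y$ by independent random signs does not change their distribution. We may therefore use the bound for rectangular matrix series with random signs~\cite{Tropp}. For $d_1\times d_2$ matrices whose two variance sums have norm at most $m$, it reads $\Pr(\|\mathcal T\|_{\rm op}\ge\lambda)\le(d_1+d_2)e^{-\lambda^2/2m}$. Here $d_1+d_2\le(m+1)B$, so $\|\mathcal T\|_{\rm op}=O(b)$ with probability at least $3/4$.

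Fix a $\psi$ with both properties. Identifying the label $a$ with its binary digits, define
\begin{equation}
\ket a=Q^a\psi,\qquad Q^a=\prod_iQ_i^{a_i},\qquad
R_a=\frac1B\sum_s(-1)^{a\cdot s}\frac{P_s}{\chi_{P_s}} .
\end{equation}
The vectors $\ket a$ are orthonormal because all the amplitudes of $\psi$ have equal modulus. The $R_a$ are light because the $\chi_{P_s}$ are real. The identity $\bra{a'}P_s\ket{a'}=(-1)^{a'\cdot s}\chi_{P_s}$ gives the first part of Eqn.~\ref{block}.

For the second part, put $\tilde x_s=B^{-1}\sum_a(-1)^{a\cdot s}x_a$, so that $|\tilde x|_2=|x|_2/\sqrt B$. Then
\begin{equation}
\sum_ax_aR_a\ket{a'}=Q^{a'}\sum_s(-1)^{a'\cdot s}\frac{\tilde x_s}{\chi_{P_s}}\,P_s\psi .
\end{equation}
This vector has norm at most $2\|\mathcal T\|_{\rm op}|x|_2$, so we may take $K=2\|\mathcal T\|_{\rm op}=O(b)$.

\section{Derivation of the exact level shifts}
\label{App:P}

We use a Schrieffer--Wolff transformation~\cite{BDL}, with the spectrum prescribed and the perturbation treated as the unknown. This inverse point of view is familiar from small divisor problems~\cite{Poschel}. What is needed here is an estimate in the norms of Eqn.~\ref{norms}.

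\subsection{Dividing by energy differences}

For any matrix $A$, let $\hat A$ have zero diagonal and off-diagonal entries
\begin{equation}
\hat A_{z'z}=\frac{A_{z'z}}{E(u_z)-E(u_{z'})}.
\end{equation}
Then $\hat AD_t-D_t\hat A$ is the off-diagonal part of $A$, and $\hat A^\dagger=-\widehat{A^\dagger}$. We claim that
\begin{equation}
\|\hat A\|_{\rm m}\le\Lambda\|A\|.
\label{hat}
\end{equation}

Take $\|A\|=1$ and put $\beta=2BL$. Write $\hat A=\sum_{l=0}^{\ell-1}\hat A_l$, where $\hat A_l$ keeps the entries whose smallest common cell has level $l$. The matrix $\hat A_l$ is block diagonal over the cells $C'$ of that level. By Eqn.~\ref{gap}, each of its rows and columns in $C'$ has Euclidean norm at most
\begin{equation}
\frac{\beta\,\tau_{C'}}{|C'|\sigma_{C'}}=\frac{\beta}{\sqrt{|C'|}} .
\label{rows}
\end{equation}
Each block thus has Hilbert--Schmidt norm at most $\beta$, and $\|\hat A_l\|_{\rm op}\le\beta$.

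Fix $z$ and a cell $C\ni z$, and let $C'$ be the cell of level $l$ containing $z$. If $C'\subset C$, then $\Pi_C$ commutes with $\hat A_l$, so $|\Pi_C\hat A_lv|_2\le\beta\tau_C|v|_z$. If $C\subset C'$, we sum Eqn.~\ref{rows} over the rows in $C$ and use Eqn.~\ref{mono} to get the same bound:
\begin{equation}
|\Pi_C\hat A_lv|_2\le\beta\sqrt{|C|/|C'|}\;\tau_{C'}|v|_z\le\beta\tau_C|v|_z .
\label{left}
\end{equation}

Next, for any matrix $F$,
\begin{equation}
\|\Pi_CF\Pi_{C'}\|_{\rm op}\le\sqrt{|C'|}\,\tau_C\|F\|.
\end{equation}
When $C'\subset C$, this follows by summing the Hilbert--Schmidt norm over columns. When $C\subset C'$, we sum over rows and use $\sqrt{|C|}\,\tau_{C'}\le\sqrt{|C'|}\,\tau_C$. The vector $\hat A_l\ket z$ is supported in $C'$, so Eqn.~\ref{rows} gives
\begin{equation}
\big|\Pi_CF\hat A_l\ket z\big|_2\le\beta\tau_C\|F\|.
\label{right}
\end{equation}

Summing Eqns.~\ref{left} and~\ref{right} over $l$ and over the $\ell+1$ cells containing $z$ yields
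\begin{equation}
|\hat Av|_z\le\beta\ell\sqrt{\ell+1}\,|v|_z,\qquad
\big|F\hat A\ket z\big|_z\le\beta\ell\sqrt{\ell+1}\,\|F\|.
\end{equation}
The same bounds hold for $\hat A^\dagger$. Together they control the rows and columns of both $\hat AF$ and $F\hat A$. Since $\beta\ell\sqrt{\ell+1}\le\Lambda$, Eqn.~\ref{hat} follows.

\subsection{Solving for the perturbation}

Let $Y$ be Hermitian with zero diagonal. Then $U=e^{\hat Y}$ is unitary, and
\begin{equation}
U(D_t+p)U^\dagger=D_t+p+Y+G(Y,p),\qquad
G(Y,p)=\sum_{j\ge1}\operatorname{ad}_{\hat Y}^{\,j}\left(\frac{Y}{(j+1)!}+\frac p{j!}\right),
\label{expand}
\end{equation}
where $\operatorname{ad}_XF=XF-FX$. The matrix $G$ is Hermitian.

For Hermitian $F$, define $\Phi(F)=\Psi(\diag F)-F$. This matrix is Hermitian with zero diagonal. Also $\|\Phi(F)\|\le2\Lambda\|F\|$, because $[\diag F]\le\|F\|$. Suppose that
\begin{equation}
Y=\Phi\big(p+G(Y,p)\big).
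\label{fixed}
\end{equation}
Then the right side of Eqn.~\ref{expand} equals $D_t+\Psi(x)$ with $x=\diag(p+G)$, which is Eqn.~\ref{move}.

We solve Eqn.~\ref{fixed} on the ball $\|Y\|\le\Lambda^{-3}$. By Eqn.~\ref{rms}, a diagonal matrix obeys $\|p\|\le\sqrt{2(\ell+1)}\,[p]\le\Lambda[p]$, so $\|p\|\le\Lambda^{-5}$. By Eqn.~\ref{hat}, $\operatorname{ad}_{\hat Y}$ has norm at most $2\Lambda\|Y\|\le2\Lambda^{-2}$. The series then gives $\|G\|=O(\Lambda^{-5})$, and shows that $G$ has Lipschitz constant $O(\Lambda^{-2})$ in each argument, in the norm $\|\cdot\|$.

The right side of Eqn.~\ref{fixed} therefore has norm $O(\Lambda^{-4})$ and Lipschitz constant $O(\Lambda^{-1})$ in $Y$. The contraction principle gives a unique solution $Y(p)$ in the ball, with $Y(0)=0$ and
\begin{equation}
\|Y(p)-Y(p')\|=O(\Lambda\|p-p'\|)=O(\Lambda^2[p-p']).
\end{equation}
Equation~\ref{hat} and the exponential series now give $\|U(p)-U(p')\|_{\rm m}=O(\Lambda^3[p-p'])$, which implies Eqn.~\ref{lip}.

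\section{Derivation of the lower bounds}
\label{App:L}

The $k$-local Hamiltonians form a real vector space of dimension
\begin{equation}
M=\sum_{j\le k}\binom nj3^j\le2^{nf(k/n)}\qquad(k\le3n/4).
\end{equation}
The function $f$ is concave and $f'(\kappa_*)>3$, so $M\le N/n^3$ when $k\le\kappa_*n-\log n$. Chains of range $R$ form a space of dimension $M\le n4^R$, which is again at most $N/n^3$ when $R\le n/2-2\log n$.

By the Hoffman--Wielandt inequality~\cite{HW}, the root mean square distance between the ordered spectra of two Hermitian matrices is at most the $\|\cdot\|_{\rm rms}$ distance between the matrices. The attainable spectra are thus a Lipschitz image of $\mathbb R^M$ and have measure zero in $\mathbb R^N$. This is the argument of~\cite{CPR}. It proves the almost sure statement, since GUE and GOE spectra have probability densities.

For Eqn.~\ref{converse} we need a bound on the density. The ordered GUE eigenvalues have density $\det[\mathcal K(E_i,E_j)]$, where $\mathcal K$ is the kernel of the projector onto the $N$ lowest eigenfunctions of $-d^2/dE^2+N^2E^2/4$~\cite{Mehta}. The corresponding eigenvalues are below $N^2$. A normalized function $\varphi$ in their span therefore obeys
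\begin{equation}
|\varphi(E)|^2\le\|\varphi\|_{L^2}\|\varphi'\|_{L^2}\le N .
\end{equation}
Hence $\mathcal K(E,E)\le N$, and Hadamard's inequality bounds the density by $N^N$.

Put $\epsilon=1/(20N)$. A ball of root mean square radius $2\epsilon$ in $\mathbb R^N$ has volume at most $(2\epsilon\sqrt{2\pi e})^N$. Its probability is therefore at most $(\sqrt{2\pi e}/10)^N<0.42^N$.

The chi-squared tail bound gives $\|H\|_{\rm rms}\le3/2$, except with probability exponentially small in $N^2$. On this event, any $H'$ violating Eqn.~\ref{converse} has $\|H'\|_{\rm rms}\le2$. Such Hamiltonians have an $\epsilon$-net with at most $(1+4/\epsilon)^M=e^{O(N/n^2)}$ points. A violation places the spectrum of $H$ within $2\epsilon$ of the spectrum of one of these points. The total probability of a violation is at most $0.42^Ne^{o(N)}$, which is below $2^{-N}$ for large $n$.

\end{document}
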